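\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}

\title{A $T^4$ bound and the absence of threshold bound states\\
in supersymmetric matrix quantum mechanics\\ with 4 and 8 supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically the one-dimensional supersymmetric SU($N$) gauge theories with 4 and 8 supercharges. Their planar internal energy has been conjectured to vanish exponentially at low temperature because they should have no threshold bound state, and Monte Carlo data have been taken to support this. We prove that there is indeed no such state for any $N$, but that the conjectured thermodynamics does not hold in equilibrium. When the infrared cutoff is removed after the planar limit, the free energy at low $T$ is at most $-cN^2T^4$ with an explicit $c>0$. The entropy grows at least as $\ve^{3/4}$ with $\ve=E/N^2$, rather than as $\ve\log(1/\ve)$. An exponentially small internal energy is therefore impossible unless an entropy of order $N^2$ survives at $T=0$. The power 4 agrees with the exponents $3.9(1)$ and $3.5(5)$ that were fitted to the existing data.
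\end{abstract}

\section{Introduction}

The reductions of super Yang-Mills theory from $D=4,6,10$ dimensions to one dimension are among the simplest strongly coupled large-$N$ gauge theories. The $D=10$ model describes D0-branes \cite{BFSS}. Its gravity dual predicts $E\propto N^2T^{14/5}$ at low temperature \cite{IMSY}, in agreement with simulations \cite{HHNT}. The $D=4$ and $D=6$ models, which have 4 and 8 supercharges, possess the same flat directions and continuous spectrum \cite{dWLN}, but no dual geometry is available for them.

The three models are expected to differ at zero energy. Index calculations \cite{index} indicate a normalizable ground state for $D=10$ and none for $D=4,6$. Existence and uniqueness for $D=10$ have now been proved for all $N$ \cite{OAI}. For $D=4,6$ it is known that such a state must be rotationally invariant \cite{singlet}. For SU(2) it has been excluded at the level of asymptotic expansions \cite{FGHHY}, and recently by the bootstrap \cite{BDLSZ}.\footnote{In ref.~\cite{BDLSZ} the level 6 equations rule out the state for $D=6$, while for $D=4$ a semidefinite program is found numerically to be infeasible.} We know of no proof for general $N$.

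Smilga \cite{Smilga} conjectured that the absence of this state leads to $E\propto N^2e^{-b/T}$ for $D=4,6$, with $E\propto N^2T^2$ as a less likely alternative. Hanada, Matsuura, Nishimura and Robles-Llana \cite{HMNR} simulated both models and concluded that their data favor the exponential law.

In this paper we examine both the conclusion and the premise of this argument. First we prove an exact inequality between the planar free energies at two different temperatures. It implies a $T^4$ bound, which the exponential law violates (Theorem~\ref{th:free}). Second we prove that the threshold bound state is absent for every $N$ (Theorem~\ref{th:zero}). The two proofs are independent.

The first proof adapts the subadditivity argument of statistical mechanics \cite{Ruelle} to widely separated blocks. Such configurations were used to establish the continuous spectrum \cite{dWLN}, to discuss the entropy of an evaporating cluster \cite{BHM}, and to construct planar solutions of the ground state bootstrap \cite{BDLSZ}. What we add is an estimate for excited blocks that is uniform in $N$, and its combination with 't~Hooft scaling. The second proof uses a mass deformation, as in refs.~\cite{mass,OAI}. Its new ingredients are a mismatch of U(1) charges and a continuation argument, which together make the cluster analysis of ref.~\cite{OAI} unnecessary for $D=4,6$.

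The paper is organized as follows. Section~\ref{sec:model} defines the models and the planar limit, and section~\ref{sec:review} recalls the conjecture. In section~\ref{sec:free} we derive the bound on the free energy, which we compare with the Monte Carlo data in section~\ref{sec:MC}. In section~\ref{sec:zero} we exclude the threshold bound state. Section~\ref{sec:summary} contains a summary and open questions. Two calculations are given in the appendices.

\section{The models and their basic properties}
\label{sec:model}

Let $\fg$ be the space of traceless Hermitian $N\times N$ matrices, with an orthonormal basis $T^a$. We write $|A|^2=\tr A^\dagger A$, denote the operator norm by $\|A\|$, and put $\hat A=[A,\,\cdot\,]$. The bosons are $X_i\in\fg$ ($i=1,\dots,d$), where $d=D-1$ is 3 or 5. We set $P_i^a=-i\partial/\partial X_i^a$ and $F_{ij}=-i[X_i,X_j]$.

The fermions $\psi^a_\alpha$ are complex, with $\nu=d-1$ spinor components and canonical anticommutators. In terms of two sets of Pauli matrices we take
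\begin{align}
d=3:&\quad \Gamma_i=\sigma_i\ ,\quad \tau=1\ ,\nonumber\\
d=5:&\quad \Gamma_{i}=\sigma_i\otimes\tau_3\ \ (i\le3)\ ,\quad \Gamma_4=1\otimes\tau_1\ ,\quad \Gamma_5=1\otimes\tau_2\ ,\quad \tau=1\otimes\tau_3\ .
\end{align}
For a Hermitian matrix $M$ on $\mathbb C^\nu\otimes\fg$ we define $\cB(M)=\psi^\dagger M\psi-\frac12\tr M$. Its extreme eigenvalues are $\pm\frac12\tr|M|$. With the free U(1) part removed, the Hamiltonian of the models in ref.~\cite{HMNR} is
\begin{equation}
H=-\frac{g^2}{2}\nabla^2+\frac1{2g^2}\sum_{i<j}|F_{ij}|^2-\cB(\Gamma_i\otimes\hat X_i)\ .
\label{H}
\end{equation}
It acts on gauge invariant wave functions, $\Psi(e^{i\xi}Xe^{-i\xi})=e^{i\cB(\hat\xi)}\Psi(X)$. The rescaling $X\to g^{2/3}X$ turns $H$ into $g^{2/3}$ times the Hamiltonian at $g=1$.

Let $\eta$ be a unit spinor with $\sigma_3\eta=\tau\eta=\eta$. At $g=1$ the supercharge
\begin{equation}
Q_0=\psi^{a\dagger}\Bigl(\Gamma_iP_i^a-\tfrac12\Gamma_{ij}F_{ij}^a\Bigr)\eta
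\label{Q0}
\end{equation}
satisfies the standard relations $Q_0^2=0$ and $\{Q_0,Q_0^\dagger\}=2H$ on gauge invariant states \cite{CH}. In particular $H\ge0$.

Because of the flat directions, the partition function needs an infrared cutoff. We set $g^2N=1$ and impose Dirichlet conditions on the boundary of
\begin{equation}
\Omega_R=\{X:\ \|X_i\|<R\ \text{ for all } i\}\ .
\end{equation}
Let $E_1\le E_2\le\cdots$ be the resulting eigenvalues. We put $Z_N(T,R)=\sum_je^{-E_j/T}$ and denote the number of eigenvalues below $E$ by ${\cal N}_N(E,R)$. As explained in ref.~\cite{Smilga}, the large-$N$ limit must be taken before the cutoff is removed. We therefore define
\begin{align}
\varphi(T)&=\lim_{R\to\infty}\liminf_{N\to\infty}\frac1{N^2}\log Z_N(T,R)\ ,\label{phi}\\
\sigma(\ve)&=\lim_{R\to\infty}\liminf_{N\to\infty}\frac1{N^2}\log{\cal N}_N(N^2\ve,R)\ .\label{sigma}
\end{align}
The limits in $R$ exist by monotonicity, with infinite values allowed. The planar free energy is $-N^2T\varphi(T)$, and $\sigma$ is the normalized entropy.

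Lower bounds on $\varphi$ and $\sigma$ carry over to other common regulators. A cutoff on $\frac1N\sum_i\tr X_i^2$ at $dR^2$ admits all of $\Omega_R$. A mass term $m^2N\sum_i\tr X_i^2$ costs at most $d\,m^2R^2N^2$ in $\Omega_R$, which is negligible as $m\to0$.

\section{Brief review of the conjecture}
\label{sec:review}

The argument of refs.~\cite{Smilga,HMNR} runs as follows. Without a threshold bound state, there should be no family of states below the 't~Hooft scale other than the continuum, whose entropy is subleading in $N$. The entropy should then rise almost linearly from O(1) at $E={\rm O}(1)$ to O$(N^2)$ at $E={\rm O}(N^2)$. This suggests
\begin{equation}
\sigma(\ve)\simeq\frac1b\,\ve\log\frac1\ve\ ,\qquad
\ve(T)\simeq a\,e^{-b/T}\ ,\qquad
\varphi(T)\simeq\frac ab\,e^{-b/T}\ .
\label{conj}
\end{equation}

This reasoning leaves out configurations made of several large clusters. A block of size $k$ has its own energy scale $(g^2k)^{1/3}=(k/N)^{1/3}$. However small $T$ is, blocks with $k\sim NT^3$ are hot, and each has an entropy of order $k^2$. If $N/k$ such blocks can be separated at little cost, their total entropy is $Nk\sim N^2T^3$, which survives in the planar limit. We now turn this observation into a proof.

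\section{Results for the free energy}
\label{sec:free}

We define the constants
\begin{equation}
s_d=\frac{d-2}4\ ,\qquad e_d=\frac{3d}8(d-1)^{1/3}\ .
\end{equation}

\begin{theorem}\label{th:free}
Let $d=3$ or $5$. For every positive integer $n$,
\begin{equation}
\varphi(T)\ge\frac{\varphi(T')}n\quad\text{if }\ 0<T'<n^{1/3}T\ ,\qquad
\sigma(\ve)\ge\frac{\sigma(\ve')}n\quad\text{if }\ 0<\ve'<n^{4/3}\ve\ .
\label{sub}
\end{equation}
The limit $\kappa=\lim_{T\to0}\varphi(T)/T^3$ exists in $(0,\infty]$, and
\begin{equation}
\kappa=\sup_{T>0}\frac{\varphi(T)}{T^3}\ \ge\ \frac{(d-2)^4}{128\,d^3(d-1)}\ .
\label{kappa}
\end{equation}
For every $\ve>0$,
\begin{equation}
\sigma(\ve)\ge\frac{s_d}{1+(e_d/\ve)^{3/4}}\ .
\label{sigmabound}
\end{equation}
\end{theorem}

The main input is the following estimate, which is proved in appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
Fix $n$ and $R$. There are constants $C$ and $L_0$, depending only on $d,n,R$, with the following property. Let $N=k_1+\dots+k_n$ with $k_r\ge2$. Let $E_j^{\rm cl}$ be the ordered eigenvalues of the sum of the ${\rm SU}(k_r)$ Hamiltonians, each with cutoff $R$ and with the same coupling $g^2=1/N$. Then for $L\ge L_0$ and all $j$, the eigenvalues of the ${\rm SU}(N)$ model with cutoff $R'=nL+R+3$ obey
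\begin{equation}
E_j\le\Bigl(1+\frac CL\Bigr)E_j^{\rm cl}+C\Bigl(\frac{N^2}L+1\Bigr)\ .
\label{cluster}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:free}]
\emph{The inequalities (\ref{sub}).}
Choose block sizes that differ by at most one, so that $k_r/N\to1/n$. By rescaling, the Hamiltonian of block $r$ is $(k_r/N)^{1/3}$ times the SU($k_r$) Hamiltonian with $g^2k_r=1$ and cutoff $(N/k_r)^{1/3}R$. Reducing this cutoff to $R$ only raises the eigenvalues. Hence (\ref{cluster}) gives
\begin{equation}
Z_N(T,R')\ge e^{-C(N^2/L+1)/T}\prod_{r=1}^nZ_{k_r}\Bigl(\frac{(N/k_r)^{1/3}\,T}{1+C/L},\,R\Bigr)\ .
\end{equation}
For large $L$ and $N$ the temperatures on the right exceed $T'$. Since $Z_k$ increases with temperature,
\begin{equation}
\varphi(T)\ge\frac1n\liminf_{k\to\infty}\frac{\log Z_k(T',R)}{k^2}-\frac C{LT}\ .
\end{equation}
Letting $L\to\infty$ and then $R\to\infty$ proves the first inequality.

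For the second, take in each block any of the ${\cal N}_{k_r}(k_r^2\ve',R)$ lowest states. Such a product has $E^{\rm cl}<N^2\ve'\sum_r(k_r/N)^{7/3}$, and the sum tends to $n^{-4/3}$. For large $L$ and $N$, the right side of (\ref{cluster}) is then below $N^2\ve$. Thus ${\cal N}_N(N^2\ve,R')\ge\prod_r{\cal N}_{k_r}(k_r^2\ve',R)$, and the inequality follows.

\medskip\noindent\emph{A bound at energies of order $N^2$.}
We next show that
\begin{equation}
\varphi(T)\ge s_d-\frac{e_d}T\ ,\qquad \sigma(\ve)\ge s_d\quad\text{for }\ve>e_d\ .
\label{seed}
\end{equation}
By Weyl's integration formula, the number of gauge singlets in the fermion Fock space is
\begin{equation}
{\cal D}_N=\frac{2^{\nu(N-1)}}{N!}\int\prod_{k=1}^N\frac{d\theta_k}{2\pi}\prod_{k\ne l}\bigl|1-e^{i(\theta_k-\theta_l)}\bigr|\,\bigl|1+e^{i(\theta_k-\theta_l)}\bigr|^\nu\ .
\end{equation}
We apply Jensen's inequality with independent angles of density $(1+\cos\theta)/2\pi$. The Fourier series of the logarithm shows that $\log|1\pm e^{i(\theta_k-\theta_l)}|$ has mean $\pm\frac14$. Therefore
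\begin{equation}
\log{\cal D}_N\ge\tfrac14(\nu-1)N^2-{\rm O}(N\log N)=s_dN^2-{\rm O}(N\log N)\ .
\end{equation}

Multiply these singlets by a bosonic Gaussian $\chi_0$ in which every $X_i^a$ has variance $v/N$. The Yukawa term is odd in $X$, so it has no matrix elements between the resulting states. The structure constants obey $f_{abc}f_{abc}=2N(N^2-1)$, so the remaining terms give the energy
\begin{equation}
(N^2-1)\Bigl(\frac d{8v}+\frac{d(d-1)}2v^2\Bigr)\ .
\end{equation}
This equals $(N^2-1)e_d$ at $v=\frac12(d-1)^{-1/3}$.

To satisfy the boundary condition, multiply $\chi_0$ by a function of $\max_i\|X_i\|$ that decreases linearly from 1 at $R/2$ to 0 just below $R$. The mean of $\|X_i\|$ is bounded uniformly in $N$ \cite{DS}, so the squared norm remains at least $1-C/R$. The gradient of the cutoff function is bounded uniformly in $N$ as well. The energy is therefore at most $N^2(e_d+o(1))/(1-C/R)$ on a space of dimension ${\cal D}_N$. The min-max principle and the limit $R\to\infty$ give (\ref{seed}).

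\medskip\noindent\emph{Conclusion.}
Take $n=\lfloor(T'/T)^3\rfloor+1$ in (\ref{sub}). Whenever $\varphi(T')\ge0$, this gives
\begin{equation}
\varphi(T)\ge\frac{\varphi(T')}{1+(T'/T)^3}\ .
\end{equation}
Hence $\liminf_{T\to0}\varphi(T)/T^3\ge\sup_{T'}\varphi(T')/T'^3$, so the limit exists and equals the supremum. Evaluating (\ref{seed}) at $T'=4e_d/3s_d$ gives $\kappa\ge27s_d^4/256e_d^3$, which is (\ref{kappa}). Finally, $n=\lfloor(e_d/\ve)^{3/4}\rfloor+1$ and $\ve'$ slightly above $e_d$ give (\ref{sigmabound}).
\end{proof}

The theorem contradicts the first and third relations in (\ref{conj}) with no further assumption. To discuss the second, suppose that planar thermodynamics exists in the usual sense. That is, $\varphi$ is finite and
\begin{equation}
\varphi(T)=\sigma_0+\int_0^T\frac{\ve(t)}{t^2}\,dt\ ,
\end{equation}
where the internal energy $\ve(T)$ is nondecreasing and $\sigma_0\ge0$ is the residual entropy. If $\sigma_0=0$, as is assumed in (\ref{conj}), then (\ref{kappa}) implies
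\begin{equation}
\limsup_{T\to0}\frac{\ve(T)}{T^4}\ge3\kappa>0\ .
\label{energy}
\end{equation}
If in addition $\kappa$ is finite, the monotonicity of $\ve$ allows us to differentiate the asymptotic form of $\varphi$, which gives $\ve(T)\simeq3\kappa T^4$. An exponentially small $\ve(T)$ would thus require $\sigma_0>0$, namely $e^{{\rm O}(N^2)}$ states with energy $o(N^2)$. This is the opposite of the spectrum on which the conjecture is based.

\section{Comparison with the Monte Carlo data}
\label{sec:MC}

In ref.~\cite{HMNR} the three data points at the lowest temperatures were fitted both to $a\,e^{-b/T}$ and to $c\,T^\gamma$, with the results
\begin{center}
\begin{tabular}{c|cc}
 & $b$ & $\gamma$\\ \hline
$D=4$ & $2.47\pm0.01$ & $3.9\pm0.1$\\
$D=6$ & $1.4\pm0.1$ & $3.5\pm0.5$
\end{tabular}
\end{center}
The power law was rejected because $\gamma$ is far from the candidate value 2. Both exponents, however, lie within one standard deviation of 4, the largest value allowed by (\ref{energy}). This suggests that $\kappa$ is finite and that the data are already close to the regime $\ve\simeq3\kappa T^4$, although a three-point fit cannot establish this.

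We can also see where the exponential fits must fail. The function $\varphi=(a/b)e^{-b/T}$ violates the $n=2$ case of (\ref{sub}) for
\begin{equation}
T<\frac{1-2^{-1/3}}{\log2}\,b\simeq0.30\,b\ .
\end{equation}
This means $T\lesssim0.74$ for $D=4$ and $T\lesssim0.42$ for $D=6$. Below these temperatures, two separated clusters obeying the fit would have a lower free energy than one.

Theorem~\ref{th:free} concerns equilibrium. The cutoff $R'$ used in its proof is independent of $N$, but it grows as $T\to0$. The simulations of ref.~\cite{HMNR} had no cutoff and relied on large $N$ to suppress the run-away. We do not exclude a metastable branch that follows (\ref{conj}). The weight of such a branch at low $T$ would, however, be smaller than the equilibrium weight by a factor $e^{-cN^2T^3}$.

\section{Absence of the threshold bound state}
\label{sec:zero}

One might suspect that (\ref{conj}) fails because its premise does. This is not the case.

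\begin{theorem}\label{th:zero}
For $d=3,5$ and every $N\ge2$, the equation $H\Psi=0$ has no nonzero gauge invariant square-integrable solution.
\end{theorem}

We set $g=1$ and remove the cutoff. The proof uses only the adjoint representation, so it applies to any compact semisimple gauge group. We will show that a zero mode would persist under a mass deformation up to arbitrarily large mass, where its U(1) charges forbid it.

\subsection{The deformed supercharge}

Let $w_i=1$ for $i\le3$ and $w_4=w_5=-\frac12$. For $m\ge0$ we define
\begin{equation}
Q_m=e^{-mW}Q_0\,e^{mW}\ ,\qquad W=\frac12\sum_iw_i|X_i|^2\ ,\qquad \Delta_m=\{Q_m,Q_m^\dagger\}\ .
\end{equation}
This is a supercharge of the type I deformation of ref.~\cite{KP}, the analog of the BMN model \cite{BMN}.\footnote{Conjugations of this kind go back to ref.~\cite{Witten}, and were applied to the BMN model in refs.~\cite{conj}.} With $L_{ij}=X_i\cdot P_j-X_j\cdot P_i$, we introduce the commuting charges
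\begin{equation}
q=\cB(1)\ ,\qquad J_{12}=L_{12}+\tfrac12\cB(\sigma_3)\ ,\qquad J_{45}=L_{45}+\tfrac12\cB(\tau)\ ,
\end{equation}
where $J_{45}$ is replaced by zero for $d=3$. We call their joint eigenspaces in the gauge invariant Hilbert space \emph{sectors}. The operator $Q_m$ raises $q$ by 1 and $J_{12}$ by $\frac12$. In appendix~\ref{app:algebra} we show that, on gauge invariant states,
\begin{align}
\Delta_m&=\cH_m-2mJ_{12}+m(q+J_{45})\ ,\label{algebra}\\
\cH_m&=-\nabla^2+|G_m(X)|^2+\cB(M_m(X))\ ,\qquad M_m=-2\Gamma_i\otimes\hat X_i+\mu\,m\tau\ .\label{Hm}
\end{align}
Here $\mu=2$ for $d=3$ and $\mu=\frac32$ for $d=5$. The vector $G_m$ has the components
\begin{equation}
F_{23}+mX_1\ ,\qquad F_{31}+mX_2\ ,\qquad F_{12}+mX_3\ ,
\label{G}
\end{equation}
supplemented for $d=5$ by $F_{i4}$, $F_{i5}$ ($i\le3$), $F_{45}$, $\frac m2X_4$ and $\frac m2X_5$.

We use two discrete symmetries. The first is the rotation ${\sf R}$ by $\pi$ in the $(2,3)$ plane. It reverses $J_{12}$ and commutes with $\cH_m$, $q$ and $J_{45}$. The second is the particle-hole map ${\sf C}:\psi\to U\psi^\dagger$, which sends $\cB(M)$ to $-\cB((U^\dagger MU)^T)$ and hence reverses $q$. For $d=5$ we take $U=\sigma_2\otimes\tau_1$. Since $U^\dagger\Gamma_iU=\Gamma_i^T$ and $\hat X^T=-\hat X$, it commutes with $\cH_m$, $J_{12}$ and $J_{45}$. For $d=3$ we take $U=\sigma_2$ together with $X\to-X$, which commutes with $H$ and $J_{12}$. Both maps preserve gauge invariance.

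The operator $Q_m+Q_m^\dagger$ is of first order with a constant principal symbol. Hence it and its square $\Delta_m$ are essentially self-adjoint on smooth gauge invariant functions of compact support \cite{Chernoff}. Every square-integrable gauge invariant solution of $\Delta_mu=Eu$ is therefore an eigenvector with $E\ge0$, and it is smooth by elliptic regularity. We write
\begin{equation}
\Delta_m[u]=\|Q_mu\|^2+\|Q_m^\dagger u\|^2\ .
\end{equation}
A smooth square-integrable $u$ with $\Delta_m[u]<\infty$ lies in the form domain, as one sees by using radial cutoffs.

\subsection{Properties of the massive model}

The first two lemmas have counterparts for $D=10$ in ref.~\cite{OAI}. The important difference is that the harmonic energy in Lemma~\ref{lem:large} is strictly positive.

\begin{lemma}\label{lem:conf}
For $m>0$, one has $|G_m|^2\ge c|X|^2$ at large $|X|$. In each sector, $\Delta_m$ has a discrete spectrum and
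\begin{equation}
\bigl\||X|u\bigr\|^2\le C\bigl(\Delta_m[u]+\|u\|^2\bigr)\ .
\label{moment}
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. Suppose that $r=|X|\to\infty$ and $|G_1|=o(r)$ along a sequence. Passing to a subsequence, $X/r\to Y$ with $|Y|=1$, where $Y_1,Y_2,Y_3$ commute and any other components vanish. Put $Z=\hat X_1+i\hat X_2$. Equation (\ref{G}) gives $[\hat X_3,Z]=-Z+o(r)$. Since $\tr(Z^{k-1}[\hat X_3,Z])=0$, we find $\tr Z^k=o(r^k)$ for every $k\ge1$. Thus $\hat Y_1+i\hat Y_2$ is nilpotent. It is also normal, so $Y_1=Y_2=0$. Cyclic permutation gives $Y_3=0$, a contradiction. The other statements follow from (\ref{algebra}) and (\ref{Hm}), because $\cB(M_m)$ grows only linearly and the charges are constants in a sector.
\end{proof}

\begin{lemma}\label{lem:large}
For all sufficiently large $m$, one has $\cH_m\ge m/2$.
\end{lemma}

\begin{proof}
With $X=my$ and $\hbar=m^{-3}$,
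\begin{equation}
\frac{\cH_m}m=-\hbar\nabla_y^2+\frac1\hbar|G_1(y)|^2+\cB(M_1(y))\ .
\label{semi}
\end{equation}
At a zero $y_0$ of $G_1$, the components $y_4,y_5$ vanish, and $\ell_i=-\hat y_i$ ($i\le3$) obey the su(2) algebra. We decompose the complexified $\fg$ into irreducible representations and compute the zero-point energy $\tr|dG_1|-\frac12\tr|M_1|$ for one of spin $\ell$, as in ref.~\cite{DSV}.

On $\delta y_{1,2,3}$, the derivative $dG_1$ is $1+S_k\ell_k$, where $(S_k)_{ij}=-i\epsilon_{kij}$ are the spin 1 matrices. Its nonzero eigenvalues are $\ell+1$ with multiplicity $2\ell+3$ and, for $\ell\ge1$, $-\ell$ with multiplicity $2\ell-1$. They contribute $4\ell^2+4\ell+3$. For $d=5$, the singular values on $\delta y_{4,5}$ are $\sqrt{\ell(\ell+1)+\frac14}=\ell+\frac12$, and they contribute $(2\ell+1)^2$.

The fermion mass matrix is $M_1=\tau(2\sigma_k\ell_k+\mu)$. The operator $\sigma_k\ell_k$ has eigenvalues $\ell$ and $-\ell-1$ with multiplicities $2\ell+2$ and $2\ell$. Hence
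\begin{equation}
\frac12\tr|M_1|=\frac\nu4\Bigl\{(2\ell+2)(2\ell+\mu)+2\ell(2\ell+2-\mu)\Bigr\}=
\begin{cases}4\ell^2+4\ell+2&(d=3)\ ,\\ 8\ell^2+8\ell+3&(d=5)\ .\end{cases}
\end{equation}
In both cases every irreducible representation contributes exactly 1. Thus
\begin{equation}
\tr|dG_1(y_0)|+\cB(M_1(y_0))\ge1\ .
\label{zp}
\end{equation}

Now take the polar decomposition $dG_1(y_0)=V|dG_1(y_0)|$ and define the vector field $z(y)=V^TG_1(y)$. It satisfies $|z|\le|G_1|$ and ${\rm div}\,z(y_0)=\tr|dG_1(y_0)|$. Expanding $\|(\hbar\nabla+z)u\|^2\ge0$ gives
\begin{equation}
-\hbar\nabla^2+\frac1\hbar|G_1|^2\ge{\rm div}\,z\ .
\end{equation}
By (\ref{zp}) and continuity, the operator (\ref{semi}) is at least $\frac34$ on functions supported in a neighborhood of $y_0$, and this neighborhood does not depend on $\hbar$. The zero set of $G_1$ is compact by Lemma~\ref{lem:conf}, so finitely many neighborhoods cover it. Away from the zero set, $|G_1|^2\ge c(1+|y|^2)$, and (\ref{semi}) exceeds 1 for small $\hbar$. A fixed partition of unity combines these bounds with a localization error of O$(\hbar)$ \cite{Simon}.
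\end{proof}

The next lemma is a unitarity bound of the deformed algebra. It converts an approximate zero mode into an exact one.

\begin{lemma}\label{lem:gap}
Let $m>0$. Consider a sector with $J_{12}=0$, and also with $q=0$ if $d=5$. Suppose it contains a smooth $u$ with $\Delta_m[u]<2m\|u\|^2$, which for $d=3$ also satisfies $Q_mu=0$. Then $\Delta_m$ has a zero mode in this sector.
\end{lemma}

\begin{proof}
The expansion of $u$ in eigenvectors contains some $f$ with eigenvalue $E<2m$ and $\langle f,u\rangle\neq0$. We show that $E=0$.

The state $Q_m^\dagger f$ is square-integrable, has $J_{12}=-\frac12$, and satisfies the same eigenvalue equation as $f$. By (\ref{algebra}), ${\sf R}Q_m^\dagger f$ satisfies it with the eigenvalue $E-2m<0$. Therefore $Q_m^\dagger f=0$.

For $d=3$, this gives
\begin{equation}
E\langle f,u\rangle=\langle Q_mf,Q_mu\rangle+\langle Q_m^\dagger f,Q_m^\dagger u\rangle=0\ .
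\end{equation}
For $d=5$, the state $Q_mf$ has $q=1$, so ${\sf C}Q_mf$ also has the eigenvalue $E-2m<0$. Hence $Q_mf=0$ as well. In both cases $E=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:zero}}

Let $u$ be a zero mode of $\Delta_m$ for some $m\ge0$, and put $u_\delta=e^{-\delta|X|^2/2}u$. Since $Q_mu=Q_m^\dagger u=0$, we have the pointwise bound
\begin{equation}
|Q_{m+\delta}u_\delta|+|Q^\dagger_{m+\delta}u_\delta|\le C\delta|X|\,|u_\delta|\ .
\end{equation}
Dominated convergence then gives
\begin{equation}
\Delta_{m+\delta}[u_\delta]\le C^2\delta\int\delta|X|^2e^{-\delta|X|^2}|u|^2\,dX=o(\delta)\qquad(\delta\to0)\ .
\label{small}
\end{equation}
No moment of $u$ has been assumed finite. For $d=3$ we also have $u_\delta=e^{-\delta W}u$, so that $Q_{m+\delta}u_\delta=0$.

Suppose that $\Psi$ is a zero mode of $\Delta_0=2H$. We may take it in a single sector. Then ${\sf R}\Psi$ is a zero mode too, and (\ref{algebra}) gives
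\begin{equation}
\Delta_\delta[{\sf R}\Psi_\delta]-\Delta_\delta[\Psi_\delta]=4\delta\,J_{12}\,\|\Psi_\delta\|^2\ .
\end{equation}
By (\ref{small}) this forces $J_{12}=0$. For $d=5$, the same argument with ${\sf C}$ gives $q=0$.\footnote{These are special cases of the invariance theorems of refs.~\cite{singlet}.} For $d=5$ we can arrange $J_{45}\ge0$ by a rotation by $\pi$ in the $(3,4)$ plane. For $d=3$ we can arrange $q\ge0$ by applying ${\sf C}$. Thus $\Psi$ lies in a sector to which Lemma~\ref{lem:gap} applies, and in which $\Delta_m\ge\cH_m$.

Let ${\cal M}$ be the set of $m\ge0$ for which $\Delta_m$ has a zero mode in this sector. It contains 0, and it is bounded by Lemma~\ref{lem:large}. By (\ref{small}) and Lemma~\ref{lem:gap},
\begin{equation}
m\in{\cal M}\quad\Longrightarrow\quad m+\delta\in{\cal M}\ \text{ for all sufficiently small }\delta>0\ .
\label{open}
\end{equation}
In particular $m_*=\sup{\cal M}$ is positive and finite.

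Choose positive $m_k\in{\cal M}$ tending to $m_*$, with normalized zero modes $u_k$. By Lemma~\ref{lem:conf}, $|X|u_k$ is square-integrable. The difference $Q_{m_*}-Q_{m_k}$ is a multiplication operator bounded by $C|m_*-m_k||X|$. Using (\ref{moment}) at $m_*$, we obtain
\begin{equation}
\Delta_{m_*}[u_k]\le C(m_*-m_k)^2\bigl(\Delta_{m_*}[u_k]+1\bigr)\ .
\end{equation}
Hence $\Delta_{m_*}[u_k]\to0$. Since the spectrum is discrete, $m_*\in{\cal M}$. This contradicts (\ref{open}) and completes the proof.\hfill$\square$

\section{Summary and discussions}
\label{sec:summary}

We have proved that the matrix models with 4 and 8 supercharges have no threshold bound state for any $N$. The proof also shows why $D=10$ is different. For $D=4,6$ the vacua of the massive model carry a nonzero U(1) charge, which appears as the positive energy (\ref{zp}). The ${\rm SO}(3)\times{\rm SO}(6)$ symmetry of the BMN model has no such U(1) factor.

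We have also proved that this absence does not make the planar thermodynamics exponential. Splitting the matrices into hot clusters forces the free energy to be at most $-cN^2T^4$ at low temperature. The black 0-brane free energy, proportional to $-N^2T^{14/5}$, is much lower than this cluster contribution. For $D=4,6$, on the other hand, the published exponents are consistent with clusters being dominant.

Our bound is one-sided. We have not proved that $\kappa$ is finite, so a slower decrease such as $T^2$ is excluded only by the data. Nor have we proved that $\sigma_0=0$, which is needed to pass from the free energy to (\ref{energy}). We expect both statements to hold, in which case $\ve(T)\simeq3\kappa T^4$ exactly. This could be tested by simulations with an explicit cutoff, started from block-diagonal configurations.

\appendix

\section{Derivation of the cluster estimate}
\label{app:cluster}

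In this appendix we prove Lemma~\ref{lem:cluster}. Constants depend only on $d,n,R$, and $L$ is taken large in terms of them.

\paragraph{Coordinates.}
Decompose $\fg=\fa\oplus\fc\oplus\fm$ orthogonally. Here $\fa$ consists of the traceless diagonal blocks, $\fc$ of the matrices that are scalar in each block, and $\fm$ of the off-diagonal blocks. Let $K\subset{\rm SU}(N)$ be the block-diagonal subgroup. Let $\Lambda\in\fc$ increase by $L$ from each block to the next, so that $\|\Lambda\|\le nL$. We work on the slice
\begin{equation}
X_d=\Lambda+A_d+c_d\ ,\qquad X_i=A_i+c_i+Y_i\quad(i<d)\ ,
\end{equation}
with $A_i\in\fa$, $c_i\in\fc$, $Y_i\in\fm$, and $\|A_i\|<R$, $|c|\le1$, $\|Y_i\|\le1$. The slice is contained in $\Omega_{R'}$.

Eigenvalues of $X_d$ in different blocks differ by at least $L/2$. The blocks are therefore spectral subspaces of $X_d$, and a $K$-invariant wave function on the slice extends uniquely to a gauge invariant one. Up to a constant, the measure is $\cJ\,dA\,dc\,dY$. Here $\cJ=\prod(x-x')^2$, with the product taken over pairs of eigenvalues of $X_d$ in different blocks. Differentiating with respect to the eigenvalues gives
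\begin{equation}
|\nabla\log\cJ|^2\le16N^3/L^2\ .
\label{jac}
\end{equation}

\paragraph{Trial states.}
Let $\Phi(A)$ be any smooth normalized state of the $n$ block models, gauge invariant in each block and compactly supported inside the cutoffs. We take
\begin{equation}
\Psi=\cJ^{-1/2}\,\Phi(A)\,\zeta(c)\,\chi(Y)\otimes\omega\ ,
\label{trial}
\end{equation}
where $\zeta$ is a fixed smooth, even and normalized function supported in $|c|<1$.

In the fermionic state $\omega$, the $\fc$ modes are empty and the $\fm$ modes are in the ground state of $-\cB(\Gamma_d\otimes\hat\Lambda)$. This ground state is unique and has energy $-E_0$, where
\begin{equation}
E_0=(d-1)L\sum_{r<r'}(r'-r)\,k_rk_{r'}\le CN^2L\ .
\end{equation}
Since $\tr\Gamma_d=0$, half of the $\nu$ modes of each matrix entry are filled. Thus $\omega$ is neutral under the center of $K$, and by uniqueness it is $K$-invariant.

The oscillator
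\begin{equation}
h=\sum_{i<d}\Bigl(-\frac1{2N}\nabla_{Y_i}^2+\frac N2\bigl|[\Lambda,Y_i]\bigr|^2\Bigr)
\end{equation}
has ground state energy $+E_0$. Its Gaussian ground state $\chi_0$ has variance at most $1/(2NL)$ in each component. Adding an independent centered Gaussian can only increase the mean of a norm. Comparison with the Gaussian unitary ensemble \cite{DS} therefore gives $\langle\|Y_i\|\rangle\le C/\sqrt L$.

Let $\vartheta$ be the function of $\max_i\|Y_i\|$ that decreases linearly from 1 at $\frac12$ to 0 at 1. Then $|\nabla\vartheta|\le2$, and $\|\vartheta\chi_0\|^2\ge\frac12$ for large $L$. We set $\chi=\vartheta\chi_0/\|\vartheta\chi_0\|$, which is even and $K$-invariant. It satisfies
\begin{equation}
\langle\chi,h\chi\rangle=E_0+\frac{\|\chi_0\nabla\vartheta\|^2}{2N\|\vartheta\chi_0\|^2}\le E_0+\frac4N\ ,\qquad
\langle|Y|^2\rangle\le\frac{CN}L\ .
\label{osc}
\end{equation}
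The map $\Phi\mapsto\Psi$ is a linear isometry into the Dirichlet form domain on $\Omega_{R'}$.

\paragraph{Kinetic energy.}
The directions normal to the slice are $\delta X_d=w\in\fm$. Each can be written as $w=i[\xi,X_d]$ with $\xi\in\fm$ and $|\xi|\le2|w|/L$. Gauge invariance gives
\begin{equation}
\partial_w\Psi=i\cB(\hat\xi)\Psi-\sum_{i<d}i[\xi,X_i]\cdot\nabla_{X_i}\Psi\ ,
\end{equation}
and the derivatives on the right are tangent to the slice.

The generator $\cB(\hat T^a)$ is a sum of $2\nu$ terms, one for each Majorana component. By the Jacobi identity, each has the constant Casimir $f_{abc}f_{abc}/8=N(N^2-1)/4$. Hence $\sum_a\cB(\hat T^a)^2\le\nu^2N^3$. Summing over an orthonormal basis of $w$, and using $\|X_i\|\le R+2$ for $i<d$, we get
\begin{equation}
|\nabla_\perp\Psi|^2\le\frac C{L^2}\bigl(N^3|\Psi|^2+|\nabla_\parallel\Psi|^2\bigr)\ .
\end{equation}

Let ${\cal K}_A$ and ${\cal K}_Y$ be the kinetic energies of $\Phi$ and $\chi$. The factor $\cJ^{-1/2}$ affects only the derivatives in $A_d$ and $c_d$. For these we use (\ref{jac}) and $|x+y|^2\le(1+L^{-1})|x|^2+(1+L)|y|^2$. Since ${\cal K}_Y\le CN^2L$, we arrive at
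\begin{equation}
\frac1{2N}\|\nabla\Psi\|^2\le\Bigl(1+\frac CL\Bigr){\cal K}_A+{\cal K}_Y+C\Bigl(\frac{N^2}L+1\Bigr)\ .
\label{kin}
\end{equation}

\paragraph{Potential energy.}
We use the orthogonality of $\fa$ and $\fm$, the inequality $|[A,B]|\le2\|A\||B|$, and the bounds on the operator norms. For $i,j<d$ they give
\begin{align}
|[X_i,X_j]|^2&=|[A_i,A_j]|^2+{\rm O}(|Y|^2)\ ,\nonumber\\
|[X_d,X_i]|^2&=|[A_d,A_i]|^2+|[\Lambda,Y_i]|^2+2\,\tr\bigl([\Lambda,Y_i]^\dagger[A_d+c_d,Y_i]\bigr)+{\rm O}(|Y|^2)\ .
\end{align}
Averaged over $Y$, the cross term is a $K$-invariant linear function of $A_d+c_d$. It therefore does not depend on $A_d$, and it drops out in the average over $c$ because $\zeta$ is even. What remains is the potential energy of $\Phi$, the potential energy in $h$, and an error $CN\langle|Y|^2\rangle\le CN^2/L$.

\paragraph{Yukawa term.}
The part linear in $Y$ averages to zero. The rest is the Yukawa term of the blocks plus a bilinear in the $\fm$ fermions. The expectation value of that bilinear in $\omega$ is $-E_0$ plus a $K$-invariant linear function of $(A,c)$, which drops out as before.

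\medskip
We now add the three contributions. By (\ref{osc}), the two terms $\pm E_0$ cancel. Writing $H^{\rm cl}$ for the sum of the block Hamiltonians, we obtain
\begin{equation}
\langle\Psi,H\Psi\rangle\le\langle\Phi,H^{\rm cl}\Phi\rangle+\frac CL{\cal K}_A+C\Bigl(\frac{N^2}L+1\Bigr)\ .
\end{equation}
The Yukawa term of the blocks has norm at most $d\nu RN^2$, so ${\cal K}_A\le\langle\Phi,H^{\rm cl}\Phi\rangle+CN^2$. The min-max principle gives (\ref{cluster}).\hfill$\square$

\section{Derivation of the deformed algebra}
\label{app:algebra}

In this appendix we derive (\ref{algebra}). We write $Q_m=\psi^{a\dagger}_\alpha O^a_\alpha$ with
\begin{equation}
O^a=\Bigl(\sum_i\Gamma_i(P_i^a-imw_iX_i^a)-\tfrac12\Gamma_{ij}F^a_{ij}\Bigr)\eta\ .
\end{equation}
The anticommutation relations give
\begin{equation}
\Delta_m=\tfrac12\{O^a_\alpha,O^{a\dagger}_\alpha\}+\tfrac12[\psi^{a\dagger}_\alpha,\psi^b_\beta]\,[O^a_\alpha,O^{b\dagger}_\beta]\ .
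\label{split}
\end{equation}
The terms independent of $m$ give $2H$ on gauge invariant states. The terms of the first anticommutator that depend on $m$ are
\begin{equation}
m^2\sum_kw_k^2|X_k|^2+2im\sum_{k,i}w_k(\eta^\dagger\Gamma_{ki}\eta)\,X_k\cdot P_i-im\sum_{k,i,j}w_k(\eta^\dagger\Gamma_{kij}\eta)\,X_k\cdot F_{ij}\ .
\end{equation}
Up to permutations, the only nonzero expectation values here are those of $\Gamma_{12}$, $\Gamma_{45}$, $\Gamma_{123}$ and $\Gamma_{345}$, and each equals $i$. The second sum is therefore $-2mL_{12}+mL_{45}$. In the third sum, $X_k\cdot F_{ij}$ is totally antisymmetric, so the $\Gamma_{345}$ term is proportional to $w_3+w_4+w_5=0$. The $\Gamma_{123}$ term equals $6m\,X_1\cdot F_{23}$. Together with the first sum, it completes $\sum_{i<j}|F_{ij}|^2$ to $|G_m|^2$.

The part of the last term in (\ref{split}) that depends on $m$ is $2m\,\cB\bigl(\sum_iw_i\Gamma_i\Pi\Gamma_i\bigr)$. Here $\Pi=\eta\eta^\dagger=\frac14(1+\sigma_3)(1+\tau)$, and the Pauli algebra gives
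\begin{equation}
2\sum_iw_i\Gamma_i\Pi\Gamma_i=\begin{cases}3-\sigma_3&(d=3)\ ,\\ 1+2\tau-\sigma_3&(d=5)\ .\end{cases}
\end{equation}
The term $-\sigma_3$ completes $-2mL_{12}$ to $-2mJ_{12}$. For $d=5$, the term $\frac12\tau$ completes $mL_{45}$ to $mJ_{45}$. In both cases the remainder is $mq+\mu m\,\cB(\tau)$. This proves (\ref{algebra}) and (\ref{Hm}).

\end{document}
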